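# A short self-contained proof of the Goldberg–Seymour theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove from first principles that a multigraph with $n$ vertices, $m$ edges, maximum degree $\Delta$ and density $\Gamma$ can be edge-coloured with $\max\{\Delta+1,\Gamma\}$ colours in $O(n^4m(n+\Delta))$ time. The proof replaces extended Tashkinov trees by nested vertex sets built from two-coloured ears.

## 1. Introduction

Let $G$ be a loopless multigraph with $n$ vertices, $m\ge1$ edges and maximum degree $\Delta$. Put
$$\Gamma=\max\Big\{\Big\lceil \tfrac{2|E(G[X])|}{|X|-1}\Big\rceil : X\subseteq V(G),\ |X|\ge 3\text{ odd}\Big\},$$
with $\Gamma=0$ if $n\le2$.

**Previous results.** Gupta [7], Goldberg [6], Andersen [1] and Seymour [11] conjectured that $\chi'(G)\le\max\{\Delta+1,\Gamma\}$. Hochbaum, Nishizeki and Shmoys [8] conjectured a polynomial-time version.

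Chen, Jing and Zang [5] proved the bound in a 91-page paper, without a polynomial algorithm. Jing [9] gave an algorithmic proof. Chen, Hao, Yu and Zang [3] gave a shorter argument, with running time $O(n^5m^3)$; according to [9], that argument leaves a case unresolved. All three papers start from Tashkinov's theorem [12] and work with extended Tashkinov trees.

**Theorem 1.** *An edge-colouring of $G$ with at most $\max\{\Delta+1,\Gamma\}$ colours can be found in $O(n^4m(n+\Delta))$ time, and hence in $O(n^5m^2)$ time.*

This implies the main theorem of [3].

**What is new.** The main contribution is the proof. It uses no outside result, not even Tashkinov's theorem. Two changes make it short.

1. A Tashkinov tree depends on the colours missing at its vertices, so changing one such colour can destroy it. We use a *tower* of sets built from complete two-coloured ears. A tower depends only on its internal edges and on two missing colours at the uncoloured edge. A Kempe change that would damage the tower lets us discard its top level. So we need no lemma on the invariance of exit paths, and no extremal choice of colouring.
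2. The trees that we attach to a tower use at most three of the colours missing in it. Auxiliary colours can therefore be reserved by a single count. This removes the hierarchies of [4, 5] and the phases of [3].

**Borrowed ideas.** Ears were used in [2, 3, 9]. The repeated recolouring in Lemma 4 is modelled on the exit-path arguments of [3, Lemmas 3.1 and 3.2]; see also [5, 9]. Lemma 6 adapts the arguments of Kierstead [10] and Tashkinov [12]. Reserving two colours for each troublesome colour comes from [4, 5].

Theorem 1 follows from one augmentation step.

**Proposition 2.** *Let $k\ge\Delta+1$, and take a proper partial $k$-edge-colouring of $G$ with an uncoloured edge. In $O(n^4(n+k))$ time one can find either such a colouring with one more coloured edge, or an odd set $X$ with $|X|\ge3$ and $|E(G[X])|>k(|X|-1)/2$.*

*Proof of Theorem 1.* Start with $k=\Delta+1$ and no coloured edges, and apply Proposition 2 repeatedly. If it returns a set $X$, then $k<\Gamma$; increase $k$ by one and give an uncoloured edge the new colour. There are $m$ steps. Throughout, $k\le\max\{\Delta+1,\Gamma\}=O(\Delta)$, because $\Gamma\le\lceil3\Delta/2\rceil$. ∎

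## 2. Preliminaries

Fix $k$, the partial colouring and an uncoloured edge $uv$. From now on "edge" means coloured edge unless we say otherwise, and $\varphi$ is the current colouring. We are done if some colour is missing at both $u$ and $v$.

### Stubs and ports

For each colour missing at a vertex, attach to that vertex a half-edge of that colour, called a *stub*. Edges and stubs are *elements*. Every vertex then has exactly one element of each colour. Every vertex has a stub, and $u$ and $v$ have at least two each.

Let $X$ be a vertex set.

- $M(X)$ is the set of colours of the stubs in $X$. These colours are *missing in* $X$.
- $X$ is *elementary* if its stubs have distinct colours.
- $X$ is *closed for* $\theta$ if no edge of colour $\theta$ has exactly one end in $X$.
- A *port* of $X$ is a stub in $X$ or an edge with exactly one end in $X$.
- For a set $J$ of colours, $X$ is *$J$-tight* if it has exactly one port of each colour in $J$.

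The ports of colour $\theta$ correspond to the vertices of $X$ not covered by $\theta$-edges inside $X$. So their number has the parity of $|X|$, and tightness depends only on the edges inside $X$.

### Chains

The elements of two colours $\theta,\theta'$ form disjoint cycles and *$(\theta,\theta')$-chains*. A chain is a path, possibly with only one vertex, with a stub at each end. Its two stubs are *linked*. To *swap* a chain is to exchange its two colours, on its stubs as well as its edges.

A $(\theta,\theta')$-chain is *free for* a set $B$ if some stub in $B$ of colour $\theta$ or $\theta'$ is not on it. A chain that meets a set $X$ contains at least two ports of $X$. Hence:

> **(1)** A $(\theta,\theta')$-chain that is free for $B$ meets no $\{\theta,\theta'\}$-tight set containing $B$.

We store the element of each colour at each vertex. A chain can then be traced or swapped in $O(n)$ time, and all elements can be scanned in $O(nk)$ time.

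### Pushing

A *$(\gamma,\delta)$-ray from $y$* is a final segment of a $(\gamma,\delta)$-chain that starts at the vertex $y$ with an edge and ends with a stub.

Suppose that $y\in X$ has a stub $h$ of colour $\beta\ne\gamma$, that $X$ is closed for $\gamma$ and $\beta$, and that $P$ is a $(\gamma,\delta)$-ray from $y$ with no other vertex in $X$. The first edge $g$ of $P$ then has colour $\delta$. We *push $h$ along $P$* as follows.

1. Detach $g$ from $y$, regard it as a stub at its other end, and swap $P$.
2. Swap the $(\gamma,\beta)$-chain $P'$ that now starts with $g$. This chain avoids $X$, since $X$ is closed for both colours.
3. Reattach $g$, which now has colour $\beta$, and give $h$ the colour $\delta$.

The new colouring is proper. No edge inside $X$ has changed, and no stub in $X$ other than $h$. Moreover, $P'$ is now a $(\gamma,\beta)$-ray from $y$ with no other vertex in $X$.

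### The starting chain

**Lemma 3.** *In $O(nk)$ time we can either reach a conclusion of Proposition 2, or arrange that a stub at $u$ and a stub at $v$, of different colours, are linked by a chain with at least five vertices. The choice of the uncoloured edge $uv$ may change, but the number of coloured edges does not.*

*Proof.* Take a stub at each end of the uncoloured edge. If their colours agree, we can colour that edge. If they differ and the stubs are not linked, swapping the chain from one of them makes them agree. If they are linked, their chain has an odd number of vertices. So any such pair finishes the proof unless it is linked by a chain with three vertices.

Let $\alpha,\alpha'$ be distinct colours missing at $u$, and let $\rho$ be missing at $v$. We may thus assume that there is a vertex $w$ joined to $u$ by a $\rho$-edge, and to $v$ by an $\alpha$-edge and an $\alpha'$-edge. Put $Z=\{u,v,w\}$. If every colour occurs inside $Z$, then $G[Z]$ has more than $k$ edges, counting the uncoloured one. So suppose that $\delta$ does not occur inside $Z$.

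Follow the $(\alpha',\delta)$-chain from the $\alpha'$-stub at $u$, and let $x$ be its last vertex in $Z$. The next element has colour $\delta$. If $x=w$, colour $uv$ with $\alpha$ and uncolour the $\alpha$-edge $vw$.

Now $x$ is an end of the uncoloured edge. It has a stub of colour $\alpha$ or $\rho$, and $Z$ is closed for $\alpha,\alpha',\rho$. Unless $x$ already has a $\delta$-stub, push this stub along the rest of the chain to create one.

The other end of the uncoloured edge misses a colour $\theta$ whose edge at $x$ goes to the third vertex of $Z$: take $\theta=\alpha$ if $x=v$, and $\theta=\rho$ otherwise. As $\delta$ does not occur inside $Z$, this $\theta$-stub and the $\delta$-stub at $x$ are not linked by a chain with three vertices. ∎

Call the two stubs given by Lemma 3 the *root stubs*. From now on $\alpha$ is the colour of the one at $u$, and $\rho$ is the colour of the one at $v$.

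### Extensions

An *extension* of a set $B$ is a sequence of distinct vertices $w_1,\dots,w_s\notin B$ and edges $e_1,\dots,e_s$, with $s\ge0$, such that
$$e_i\text{ joins }w_i\text{ to }Z_{i-1}\quad\text{and}\quad\varphi(e_i)\in M(Z_{i-1}),\qquad\text{where }Z_i=B\cup\{w_1,\dots,w_i\}.$$

It is *bad* if $Z_s$ is the first non-elementary set among $Z_0,\dots,Z_s$. In particular, the empty extension of a non-elementary set is bad. Any extension with $Z_s$ non-elementary can be truncated to a bad one.

The *old colours* of an extension are the colours $\varphi(e_i)$ that lie in $M(B)$. It is *thin* if it has at most two old colours other than $\alpha$.

## 3. Producing a thin bad extension

**Lemma 4.** *Let $B\supseteq\{u,v\}$ be elementary. Let $J$ be a set of at most three colours, including $\alpha$, such that no set containing $B$ is $J$-tight. Suppose that one of the following holds.*

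*(a) $J\subseteq M(B)$.*

*(b) $J\setminus M(B)=\{\delta\}$, some $x\in B$ has a non-root stub $h$ whose colour is not in $J$, and for some $\gamma\in J\setminus\{\delta\}$ there is a $(\gamma,\delta)$-ray from $x$ with no other vertex in $B$.*

*Then in $O(n^2k)$ time we can recolour, changing no root stub and no edge inside $B$, and obtain a thin bad extension of $B$.*

*Proof.* In case (a), extend $B$ by edges with colours in $J$ for as long as possible. If the final set were elementary, it would be $J$-tight. So a truncation is bad, and it is thin.

In case (b), put $I=J\setminus\{\delta\}$. Let $F$ be the set of elements whose *initial* colours are in $J$. The set $F$ stays fixed while colours change. An odd set has at least one port of each colour, so the hypothesis gives:

> **(2)** Every odd set containing $B$ has more than $|J|$ ports in $F$.

We alternately grow an extension and push a stub. After $j$ pushes we have colours $\beta_0=\delta,\beta_1,\dots,\beta_j$ and a $(\gamma,\beta_j)$-ray $P_j$, which meets $B$ at most in its first vertex. We maintain three properties.

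- Each pushed stub is $h$ or lies at a vertex added to $B$. These stubs are not in $F$, and now have colours $\beta_0,\dots,\beta_{j-1}$.
- Every element of $F$ has its colour in $I\cup\{\beta_0,\dots,\beta_j\}$. If $j\ge1$, those of colour $\beta_j$ lie on $P_j$.
- $\beta_j\notin M(B)$.

Initially $j=0$, the extension is empty, and $P_0$ is the given ray.

**Grow.** Continue the extension for as long as possible, using the colours in $I$, the current colour of $h$, and the colours missing at added vertices. If the set becomes non-elementary, stop at once: the extension is bad and thin.

Otherwise we reach an elementary set $X$ that is closed for all these colours. Its only $\alpha$-port is the root stub at $u$, so $|X|$ is odd. It has one port of each colour in $I$. Its only ports of colours $\beta_0,\dots,\beta_{j-1}$ are the pushed stubs, which are not in $F$. By (2), it therefore has at least two ports of colour $\beta_j$ in $F$.

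It follows that $\beta_j\notin M(X)$, since otherwise $\beta_j$ would be missing at an added vertex and would have just one port. It also follows, when $j\ge1$, that $P_j$ has a vertex in $X$ other than its first.

**Push.** Let $y$ be the last vertex of $P_j$ in $X$. The final stub of $P_j$ is outside $X$, because $\beta_j\notin M(X)$ and the only $\gamma$-stub of $X$ is in $B$. So the rest of $P_j$ is a ray from $y$.

If $y\in B$, then $j=0$ and $y=x$, and we choose the stub $h$. Otherwise choose any stub at $y$. Let $\beta_{j+1}$ be its colour. The set $X$ is closed for $\beta_{j+1}$. As $X$ is elementary and $\beta_j\notin M(X)$, we have $\beta_{j+1}\notin I\cup\{\beta_0,\dots,\beta_j\}$. So no element of $F$ has this colour, and in particular the chosen stub is not in $F$.

Push this stub along the ray, call the resulting ray $P_{j+1}$, and delete from the extension all vertices added after $y$. What remains is an extension, since none of its edges has colour $\beta_{j+1}$.

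The push first exchanges $\gamma$ and $\beta_j$ on a ray, and then exchanges $\gamma$ and $\beta_{j+1}$ on $P_{j+1}$. Hence the three properties persist. Return to the growing step.

The ray $P_{j+1}$ meets $X$ only in $y$. So the next push takes place at a vertex added after $y$, and there are at most $n$ pushes. Each iteration takes $O(nk)$ time. ∎

**Corollary 5.** *Let $B\supseteq\{u,v\}$ be elementary. If a chain $P$ is free for $B$ and meets $B$, then the conclusion of Lemma 4 holds.*

*Proof.* Name the colours of $P$ as $\pi,\theta$, so that $B$ has a $\pi$-stub not on $P$. Put $J=\{\alpha,\pi,\theta\}$. By (1), no set containing $B$ is $J$-tight. If $\theta\in M(B)$, case (a) applies.

Otherwise $P$ has no stub in $B$, so it ends with a ray from its last vertex $x$ in $B$. A non-root stub at $x$ has neither colour $\pi$ nor $\theta$, since it would then lie on $P$. It does not have colour $\alpha$, since $B$ is elementary. So case (b) applies. ∎

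## 4. Shrinking a bad extension

In this section $B'\subseteq B$ are vertex sets, with $B'$ possibly empty, and $K=M(B')$. A *scheme* consists of:

- a partition of the colours into *safe* and *unsafe* ones;
- two *proxies* for each unsafe colour outside $K$, all proxies being distinct safe colours in $K$;
- a safe non-proxy colour $\kappa\in M(B)$, with $\kappa\in K$ if $B'\ne\emptyset$.

We also require $M(B)$ to contain at least three safe colours that are not proxies.

A chain is *admissible* if it satisfies both of the following.

- **(A1)** Both its colours are safe, or one of them is $\kappa$ or a proxy.
- **(A2)** If one of its colours is in $K$, it is free for $B'$.

A chain is *blocked* if it is admissible, has a colour in $K$, and meets $B'$.

**Lemma 6.** *Let $B$ be elementary. Suppose we have a scheme and a bad extension of $B$ with no proxy on its edges. In $O(n^3(n+k))$ time we can make $B$ non-elementary or find a blocked chain. The only operations used are:*

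- *swapping an admissible chain that is not blocked;*
- *recolouring a single edge that is not inside $B$ and has no end in $B'$.*

Neither operation changes a stub in $B'$.

*Proof.* We halt as soon as $B$ is non-elementary or a chain that we are about to swap is blocked. Until then we maintain a bad extension with $s\ge1$. We *mark* a stub at $w_s$ whose colour is missing in $Z_{s-1}$.

**Birth times.** A non-proxy colour $\theta$ has *birth time* $b(\theta)=0$ if it is missing in $B$, and $b(\theta)=i$ if it is missing at $w_i$ with $1\le i<s$. Otherwise $b(\theta)=\infty$. A proxy has the birth time of the unsafe colour to which it belongs. We maintain
$$b(\varphi(e_i))<i\qquad(1\le i\le s),\tag{3}$$
which holds initially.

At least three safe colours are born at time $0$. At least one is born at each time $1,\dots,s-1$, because a colour missing at $w_i$ is safe or has proxies. So at least $j+2$ safe colours are born before time $j$, and:

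> **(4)** For $1\le j\le s$, at least two safe colours born before $j$ do not occur on $e_1,\dots,e_j$.

Let $r\ge0$ be least such that $e_i$ is incident with $w_{i-1}$ for all $i\ge r+2$. Thus $r<s$, and if $r\ge1$ then $e_{r+1}$ is not incident with $w_r$. We work in rounds. A round ends when we obtain a bad extension satisfying (3) with lexicographically smaller $(r,s)$.

**Moves.** Let $\theta$ be the marked colour. Let $\theta'\in M(Z_{s-1})$ be such that the pair $\theta,\theta'$ satisfies (A1). A *move* $\theta\to\theta'$ tries to give the marked stub the colour $\theta'$. If $\theta'=\theta$, it does nothing. There are two types.

*Type A: neither colour occurs on an edge $e_i$ with $i\le\max\{b(\theta),b(\theta')\}$.* Let $a,a'$ be the two stubs of these colours in $Z_{s-1}$. Name them so that $a$ is no later than $a'$ in the order $B',\,B\setminus B',\,w_1,\,w_2,\dots$. A $(\theta,\theta')$-chain that avoids $a$ is then admissible.

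- If $a$ and $a'$ are linked, swap the chain from the marked stub. No stub in $Z_{s-1}$ changes, and (3) persists.
- Otherwise swap the chain from $a'$, which gives $a'$ the colour of $a$. If $a'$ is in $B$, we halt. If it is at $w_i$, then $e_1,\dots,e_i$ are unchanged, and truncating at $w_i$ ends the round.

*Type B: $r\ge1$ and both colours are born before $r$.* Consider the chain from the marked stub.

- If it avoids $Z_r$, it is admissible, and we swap it. No stub in $Z_{s-1}$ and none of $e_1,\dots,e_{r+1}$ changes, and (3) persists.
- Otherwise follow it from $w_s$ to its first vertex $z$ in $Z_r$. Keep $w_1,\dots,w_{r-1}$, keep $w_r$ only if $z=w_r$, and append this segment in the direction from $z$ to $w_s$. Truncate to a bad extension. It satisfies (3) and has smaller $r$, so the round ends.

In describing a round, we may therefore assume that every move succeeds.

**Walking along the final path.** Consider two situations.

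- $(P_i)$, for $r<i<s$: the marked colour is safe, is born before $i$, and does not occur on $e_1,\dots,e_i$.
- $(Q_i)$, for $r<i<s$: the marked colour is missing at $w_i$.

If $r=0$ and $e_1$ has an end in $B\setminus B'$, we call that end $w_0$ and also allow $(Q_0)$. From any of these situations we can finish the round, using moves of type A.

From $(P_i)$, move to a colour $\eta$ missing at $w_i$, passing through a proxy of $\eta$ if $\eta$ is unsafe. This gives $(Q_i)$.

In $(Q_i)$, the marked colour $\eta$ does not occur on $e_1,\dots,e_{i+1}$, by (3) and because $e_{i+1}$ is incident with $w_i$. Suppose $i<s-1$. If $\eta$ is safe, $(P_{i+1})$ holds. Otherwise move to a proxy of $\eta$ different from $\varphi(e_{i+1})$, which gives $(P_{i+1})$.

In $(Q_{s-1})$, both ends of $e_s$ miss $\eta$. Recolour $e_s$ with $\eta$. Now $w_{s-1}$ misses the former colour of $e_s$, which is also missing at another vertex of $Z_{s-1}$. Deleting $w_s$ ends the round, or halts the procedure if $s=1$.

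**A round.** Let $\theta$ be the marked colour. If $b(\theta)=\infty$, then $\theta$ is a proxy that occurs on no $e_i$. Make a type A move to a colour given by (4) with $j=s$. So assume $b(\theta)<s$.

*Case 1: $b(\theta)=i>r$.* Then $\theta$ is missing at $w_i$ or is a proxy of a colour missing there. At most one type A move gives $(Q_i)$.

*Case 2: $b(\theta)\le r$ and $r\ge1$.* Take two colours $c,c'$ given by (4) with $j=r$. First make $c$ the marked colour. If $b(\theta)<r$, use the type B moves $\theta\to\kappa\to c$. If $b(\theta)=r$, use type A, passing through a proxy of $\theta$ if $\theta$ is unsafe.

Suppose $s>r+1$. If $\varphi(e_{r+1})=c$, make the type B move $c\to c'$. Now $(P_{r+1})$ holds.

Suppose $s=r+1$, and let $\eta=\varphi(e_s)$. We arrange that the marked colour and the colour of $e_s$ are both born before $r$. This already holds unless $b(\eta)=r$. In that case use type A moves as follows.

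- If $\eta$ is unsafe, with proxies $\pi,\pi'$, the moves $c\to\pi\to\eta\to\pi'\to c$ leave $e_s$ with the safe colour $\pi$, also born at $r$. So we may assume that $\eta$ is safe.
- If $\eta$ is safe, the moves $c\to\eta\to c'$ leave $e_s$ with colour $c$.

Since $e_s$ is not incident with $w_r$, we can now delete $w_r$ and $e_r$. This decreases $r$ and ends the round.

*Case 3: $b(\theta)=r=0$.* Moves between colours born at $0$ are of type A. Move to $\kappa$, and let $z$ be the end of $e_1$ in $B$.

- If $z\notin B'$, move to a colour missing at $z$. This gives $(Q_0)$.
- If $z\in B'$ and $s=1$, attempt the move $\kappa\to\varphi(e_1)$. The chain from the marked stub meets $B'$, so both alternatives of the move halt the procedure.
- If $z\in B'$ and $s>1$, then $(P_1)$ holds unless $\varphi(e_1)=\kappa$. In that case move to another safe colour born at $0$. The swapped chain is not blocked, so it avoids $z$. Thus $e_1$ is unchanged and $(P_1)$ holds.

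There are at most $n^2$ rounds. Each uses $O(n)$ moves of cost $O(n)$, and $O(nk)$ further time. ∎

## 5. Towers

Let $B_1$ be the vertex set of the chain linking the root stubs, and put $\delta_1=\rho$. A *tower* is a sequence $B_1\subsetneq B_2\subsetneq\dots\subsetneq B_t$, with colours $\delta_2,\dots,\delta_t\neq\alpha$ that need not be distinct, such that for each $i\ge2$:

- $B_i$ is $\{\alpha,\delta_i\}$-tight;
- every vertex of $B_i\setminus B_{i-1}$ lies on an *ear*, meaning a path inside $B_i$ with both ends in $B_{i-1}$ whose edges are coloured $\alpha$ and $\delta_i$.

Each $B_i$, including $B_1$, has the root stub at $u$ as its only $\alpha$-port. So every $|B_i|$ is odd, and $|B_i|\ge2i+3$.

A recolouring preserves the tower if it fixes the root stubs and, for each $i$, the sets of $\alpha$-edges and $\delta_i$-edges inside $B_i$. In particular, applying Lemma 4 or Corollary 5 to $B_i$ preserves the tower $B_1,\dots,B_i$.

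**Lemma 7.** *Suppose we have a tower $B_1,\dots,B_t$ with $t\ge2$, and a thin bad extension of $B_t$. In $O(n^3(n+k))$ time we can recolour, preserving the tower $B_1,\dots,B_{t-1}$, and obtain a thin bad extension of $B_{t-1}$.*

*Proof.* Write $B'=B_{t-1}$, $B=B_t$, $\delta=\delta_t$ and $K=M(B')$. We may assume that $B'$ is elementary, since otherwise the empty extension will do. Then
$$|K|\ge|B'|+2\ge2t+3.$$
Every vertex of $B\setminus B'$ has its $\delta$-edge on an ear. So the $\delta$-port of $B$ is at a vertex $x\in B'$. Fix a non-root stub $h$ at $x$, and let $\sigma\ne\alpha$ be its colour.

**Claim.** *Suppose that the tower is intact and the stubs in $B'$ are unchanged. We are done if a chain $P$ is free for $B'$ and either*

*(i) $P$ meets $B'$; or*

*(ii) $P$ meets $B$, one of its colours is $\alpha$ or $\delta$, and the other is some $\pi\in K\setminus\{\alpha,\delta,\sigma\}$.*

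Case (i) is Corollary 5.

In case (ii), put $J=\{\alpha,\delta,\pi\}$, and suppose that $X\supseteq B'$ is $J$-tight. Its $\alpha$-port is a root stub, so at most one edge coloured $\alpha$ or $\delta$ leaves $X$. An ear with a vertex outside $X$ would supply two such edges. Hence $X\supseteq B$, and $P$ meets $X$, contrary to (1). So no set containing $B'$ is $J$-tight.

If $\delta\in K$, Lemma 4(a) applies to $B'$. Otherwise the $\delta$-port of $B$ is an edge leaving $B$ at $x$. No other edge coloured $\alpha$ or $\delta$ leaves $B$. So this edge starts an $(\alpha,\delta)$-ray from $x$ that never returns to $B$. As $\sigma\notin J$, Lemma 4(b) applies to $B'$. This proves the Claim.

**The scheme.** Declare unsafe the colours $\alpha$ and $\delta$, and those of $\delta_2,\dots,\delta_t$ that are not in $K$. All other colours are safe. At most $t-1$ unsafe colours lie outside $K$.

Remove from $K$ the colours $\alpha,\delta,\sigma$ and the old colours of the given extension. As the extension is thin, at least $|K|-5\ge2(t-1)$ colours remain. Choose the proxies among them. The set $K\setminus\{\alpha,\delta\}$ still contains at least three non-proxies, all safe. Let $\kappa$ be one of them other than $\sigma$.

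This scheme has the following property.

> **(5)** Every admissible chain either satisfies the Claim, or can be swapped while preserving the tower and the stubs in $B'$.

Indeed, a blocked chain satisfies (i). If an admissible chain has colour $\alpha$ or $\delta$, then its other colour is $\kappa$ or a proxy, by (A1). It is then free for $B'$ by (A2), and satisfies (ii) if it meets $B$.

So consider an admissible chain that is not blocked, and that avoids $B$ if it has colour $\alpha$ or $\delta$. Swapping it preserves the $\alpha$-edges and $\delta$-edges inside $B$. If it meets $B'$, neither of its colours is in $K$. Both are then safe by (A1), so neither is among $\alpha,\delta_1,\dots,\delta_t$. This proves (5).

**Making $B$ non-elementary.** If $B$ is elementary, run Lemma 6, stopping if a chain to be swapped satisfies the Claim. By (5), the other swaps preserve the tower and the stubs in $B'$. The single-edge recolourings do so too. We may therefore assume that $B$ has two stubs of the same colour $\theta$.

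**Finishing.** Suppose $\theta\ne\kappa$. At least one of these two stubs is not linked to the $\kappa$-stub of $B'$, so the $(\theta,\kappa)$-chain from it is admissible. By (5), either we are done or we may swap this chain.

So we may assume that $B$ has a second $\kappa$-stub, necessarily in $B\setminus B'$. The $(\alpha,\kappa)$-chain from this stub cannot contain both the $\alpha$-stub and the $\kappa$-stub of $B'$. It is therefore free for $B'$, and satisfies (ii).

We have used Lemma 6 at most once and Lemma 4 once, which gives the time bound. ∎

### Proof of Proposition 2

Apply Lemma 3, and start with the tower consisting of $B_1$ alone.

**Going up.** Let $B_t$ be the current top set. If it is not elementary, its empty extension is thin and bad, and we stop going up. If it is tight for all $k$ colours, it contains $k(|B_t|-1)/2$ coloured edges as well as the uncoloured edge $uv$, and we return $X=B_t$.

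Otherwise choose a colour $\delta$ for which $B_t$ is not tight; then $\delta\ne\alpha$. Let $P$ be the $(\alpha,\delta)$-chain from the root stub at $u$. Any other $(\alpha,\delta)$-chain is free for $B_t$. If one of them meets $B_t$, Corollary 5 gives a thin bad extension of $B_t$, and we stop going up.

If none does, let $B_{t+1}$ consist of the vertices of

- all $(\alpha,\delta)$-cycles that meet $B_t$, and
- the segment of $P$ from $u$ to its last vertex in $B_t$.

This set contains $B_t$, and each new vertex lies on an ear. Its only ports of colours $\alpha,\delta$ are the root stub at $u$ and the element of $P$ following the segment. The latter is also a port of $B_t$, so it has colour $\delta$. Thus $B_{t+1}$ is $\{\alpha,\delta\}$-tight, and in particular larger than $B_t$. Put $\delta_{t+1}=\delta$ and continue.

**Going down.** After at most $n$ steps, we have either returned a set $X$ or found a thin bad extension of the top set. In the second case, apply Lemma 7 repeatedly to obtain a bad extension of $B_1$.

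List the interior vertices of the chain linking the root stubs, in order from $u$, and follow them with this extension. After truncation, this is a bad extension of $\{u,v\}$. If $\{u,v\}$ is elementary, apply Lemma 6 with $B=\{u,v\}$, $B'=\emptyset$, all colours safe, and any $\kappa\in M(B)$. This is a scheme because $|M(B)|\ge4$, and no chain can be blocked.

So $\{u,v\}$ becomes non-elementary. Some colour is now missing at both $u$ and $v$, and we give it to $uv$.

Going up takes $O(n^2k)$ time. Going down uses at most $n$ applications of Lemmas 6 and 7, so the total time is $O(n^4(n+k))$. This proves Proposition 2, and with it Theorem 1. ∎
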